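# The Price of Stability of Shapley Pool Formation with Arbitrary Stakes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the pool formation game of Kiayias, Koutsoupias, Markakis and Tsamopoulos, in which every pool with stake at least $h$ earns a unit reward and divides it by the Shapley value. They proved a Price of Stability of $4/3+\epsilon$ when all atomic stakes exceed $h/4$ and the ocean of non-atomic players is sufficiently large. We obtain the tight constant $4/3$ for the whole range of stakes $(0,h)$, as soon as the ocean holds ten times the total atomic stake. We also prove that an ocean of linear size is necessary, and that without an ocean the Price of Stability of large games can approach $11/7$. Nevertheless, it is below $4$ in every game, and at most $2/\ln 2+o(1)$ in large games. Finally, for the atomic model with integer stakes and many unit players, we improve the known bound of $2$ to a tight $4/3$, while allowing the large players to have different stakes.

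## 1 Introduction

In a Proof of Stake blockchain, users who hold too little stake to run a validator can combine their holdings in a pool. The rule that divides a pool's reward determines which pools are stable, and hence how decentralized the system can be.

Kiayias, Koutsoupias, Markakis and Tsamopoulos [8] analyzed the Shapley value as such a rule, for a population of finitely many atomic players and an ocean of negligible ones. Their main theorem gives an equilibrium whose number of pools is within a factor $4/3+\epsilon$ of the optimum. It has two hypotheses: each atomic player holds more than a quarter of the threshold $h$, and the ocean is sufficiently large in terms of $\epsilon$ and the total atomic stake.

### 1.1 Our contribution

This paper addresses the following question.

*For which stake distributions does the Shapley scheme attain the bound $4/3$, and what does it guarantee for the others?*

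Let $A$ be the total atomic stake, $L$ the mass of the ocean, and $M=A+L$.

**The restriction on stakes can be removed.** For arbitrary stakes in $(0,h)$, if $L\ge 10A$, there is an equilibrium with at least $\lfloor 3M/(4h)\rfloor$ pools (Theorem 3.2). The hypothesis involves neither $\epsilon$ nor the number of atomic players. The equilibrium is also Sybil-proof (Theorem 5.1).

**The hypothesis on the ocean is necessary, up to the constant.** There are arbitrarily large games with $L=\Omega(A)$ and Price of Stability above $1.34$ (Theorem 4.2). With no ocean, the lower bound rises to $11/7-o(1)$ (Theorem 4.1).

**A constant bound needs no hypothesis.** Every game has Price of Stability below $4$. The bound improves to $2/\ln2+o(1)\approx 2.885$ as the optimum grows (Theorem 4.3).

**The atomic model has the same constant.** For the model in which unit players replace the ocean, [8] proves a bound of $2$ when all large players have the same stake. It asks whether $2$ can be improved and whether different stakes can be handled. We answer both questions with a tight bound of $4/3$ for arbitrary integer stakes (Theorem 3.5). This also corrects a lower bound argument in [8] (Remark 3.7).

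### 1.2 Related work

The closest work is [8], from which we take the model and the idea of constructing equilibria by equalizing the ocean's reward per unit of stake. That paper also proves a lower bound of $4/3$, using one atomic player and a growing ocean, and a lower bound of $2$, using a game with six players. Its constructions put at most one large player in each pool. Ours cannot do so, because there may be many more atomic players than pools.

Oceanic games are due to Milnor and Shapley [10]. The independence of their values from the quota in the "interior" case underlies Lemma 3.1, for which we give a direct proof. Gafni, Lavi and Tennenholtz [5] compare power with stake for large and small players in a single weighted voting game.

Maximizing the number of winning pools is the bin covering problem [2]. Cao and Yang [3] showed that its selfish version has Price of Stability $1$ under proportional sharing.

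Our general upper bound uses the potential of Hart and Mas-Colell [7], written through Owen's multilinear extension [11]. Kollias and Roughgarden [9] used this potential to obtain equilibria under Shapley sharing; see also [6]. Bounding the Price of Stability through a potential optimizer is the method of Anshelevich et al. [1]. The separate treatment of the largest stakes in Lemma 4.4 follows the spirit of approximation schemes for bin covering [4].

## 2 Model and definitions

### 2.1 Players, pools and rewards

There are finitely many atomic players, with stakes $a_i\in(0,h)$ summing to $A$, and an ocean of mass $L\ge0$. We assume $M=A+L\ge h$. We write $a(J)=\sum_{i\in J}a_i$ and $x_+=\max(x,0)$.

A pool $S=(J,k)$ consists of a set $J$ of atomic players and an ocean mass $k$. It is *winning* if $a(J)+k\ge h$. A winning pool earns $1$, and any other pool earns $0$.

**The Shapley scheme.** Give each $i\in J$ an independent uniform arrival time $U_i\in[0,1]$. The stake present at time $t$ is
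$$Z_S(t)=kt+\sum_{i\in J}a_i\mathbf 1[U_i\le t].$$
With $U$ another independent uniform time, a newcomer of stake $b$ would receive
$$g_S(b)=\Pr[h-b\le Z_S(U)<h].$$
We call this the *offer* of $S$. The Shapley value of a member $i$ is $\phi_i(S)=g_{S\setminus i}(a_i)$. For $k=0$, it is the usual probability of being pivotal in a random order.

In a winning pool with $k>0$, the ocean receives the remaining reward, at the *rate*
$$r(S)=\frac{1-\sum_{i\in J}\phi_i(S)}{k}$$
per unit of stake. For $k=0$ we set $r(S)=0$, since a sufficiently small newcomer is never pivotal.

### 2.2 Equilibria and Price of Stability

A partition into winning pools is a *Nash equilibrium* if, for all distinct pools $S$ and $T$:

- $\phi_i(S)\ge g_T(a_i)$ for every atomic member $i$ of $S$;
- $r(S)\ge r(T)$ whenever $S$ has positive ocean mass.

A player who opens her own pool earns nothing, so this deviation can be ignored. In particular, the grand coalition is an equilibrium.

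Let $OPT$ be the maximum number of winning pools in a partition, so that $OPT\le M/h$. The *Price of Stability* (PoS) is $OPT$ divided by the maximum number of pools in an equilibrium. Two technical proofs are deferred to the Appendix.

## 3 Analysis of the Shapley scheme with many small players

In Sections 3.1 and 3.2, all proofs are scaled so that $h=1$.

### 3.1 Rewards in pools with several atomic players

Fix $S=(J,k)$ with $k>0$. For $I\subseteq J$, the probability that exactly the players of $I$ have arrived by time $t$ is $p_I(t)=t^{|I|}(1-t)^{|J|-|I|}$. Hence $Z_S(U)$ has density
$$f_S(x)=\frac1k\sum_{I:\ 0<x-a(I)\le k}p_I\!\left(\frac{x-a(I)}k\right).\tag{1}$$
The sum in (1) is the probability that $Z_S$ crosses level $x$ without a jump. Therefore, for winning $S$ in the last identity,
$$f_S\le \frac1k,\qquad g_S(b)=\int_{1-b}^1f_S(x)\,dx,\qquad r(S)=f_S(1).\tag{2}$$

Let $E_j$ be the $j$-th elementary symmetric polynomial in the stakes of $J$, and define
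$$R_J(k)=\sum_{j\ge0}\frac{(-1)^j\,j!\,E_j}{k^{j+1}}.$$

**Lemma 3.1.** *Let $S=(J,k)$ with $k\ge1$ and $a(J)\le1/4$. Then:*

1. *$f_S(x)=R_J(k)$ for all $x\in(a(J),1]$.*
2. *$R_J$ is strictly decreasing on $[1,\infty)$ and tends to $0$.*
3. *$\phi_i(S)\ge a_i\,r(S)$ for all $i\in J$, and $k\,r(S)\ge1-a(J)$.*

*Proof.* For $x\in(a(J),1]$, every $I\subseteq J$ appears in (1). Put $y=x/k$. Expanding each polynomial $p_I$ around $y$ gives
$$kf_S(x)=\sum_{j\ge0}\frac{(-1)^j}{j!\,k^j}\,\frac{d^j}{dy^j}\sum_{I\subseteq J}p_I(y)\,a(I)^j.$$
The inner sum is the $j$-th moment of $a(I)$ when each player is included independently with probability $y$. It is a polynomial in $y$ of degree at most $j$, and its coefficient of $y^j$ is $j!E_j$. Its $j$-th derivative is thus $(j!)^2E_j$, which proves part 1.

Since $j!E_j\le a(J)^j\le4^{-j}$, we have
$$-k^2R_J'(k)\ge1-\sum_{j\ge1}(j+1)4^{-j}=\frac29.$$
This proves part 2, the limit being clear.

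Part 1 applied to $S\setminus i$ gives $\phi_i(S)=a_iR_{J\setminus i}(k)$. The recurrence for elementary symmetric polynomials gives $R_J=R_{J\setminus i}+a_iR'_{J\setminus i}\le R_{J\setminus i}$. Hence $\phi_i(S)\ge a_ir(S)$. Finally, (2) gives $\phi_i(S)\le a_i/k\le a_i$, so $kr(S)\ge1-a(J)$. ∎

### 3.2 The Price of Stability in the oceanic model

**Theorem 3.2.** *Let the atomic stakes be arbitrary in $(0,h)$, and suppose $L\ge10A$. There is an equilibrium with $W=\max\{1,\lfloor 3M/(4h)\rfloor\}$ pools. Consequently,*
$$PoS\le\frac43+\frac1W.$$

The constant $4/3$ is optimal, by the lower bound of [8].

Call a set $J$ of atomic players a *group* if $a(J)\le1/4$ or $|J|=1$. The empty set is a group. Call a rate $r$ *admissible* if
$$r\in[1/2,3/4]\ \text{ when }A>1/2,\qquad r\in(0,3/4]\ \text{ when }A\le1/2.$$
For each group $J$ and admissible $r$, we construct a winning pool $S_J(r)=(J,k_J(r))$ with rate $r$.

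If $a(J)\le1/4$, Lemma 3.1 gives $R_J(1)\ge3/4$. We let $k_J(r)$ be the unique $k\ge1$ with $R_J(k)=r$.

Otherwise $J$ consists of one player, with stake $a>1/4$. For $k\ge1-a$ and $0<x\le1$, formula (1) reads
$$f_S(x)=\frac{(k-x)_++(x-a)_+}{k^2},\qquad r(S)=\frac{\max(k,1)-a}{k^2}.\tag{3}$$
We obtain rate $r$ by setting
$$k_J(r)=\begin{cases}\sqrt{(1-a)/r}\ \in[1-a,1],& a\ge1-r,\\[1mm] \dfrac{1+\sqrt{1-4ar}}{2r}\ >1,& a<1-r.\end{cases}$$
If $r=1-a$ is admissible, then $r\ge1/2$, and both expressions equal $1$ there.

Thus $k_J$ is continuous for every group. Lemma 3.1 and (3) also give
$$r\,k_J(r)\ge1-a(J).\tag{4}$$

We show that all these pools are stable against one another, by separating rewards from offers with the convex function
$$\psi(b)=\begin{cases}\max\{rb,\ b-r(1-r)\},&A>1/2,\\ rb,&A\le1/2.\end{cases}$$

**Lemma 3.3 (Rewards).** *An atomic member of $S_J(r)$ with stake $a$ receives at least $\psi(a)$.*

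*Proof.* Let $k=k_J(r)$, and suppose first that $k\ge1$. If $a(J)\le1/4$, the reward is at least $ra$ by Lemma 3.1. Otherwise it is $a/k\ge ra$. In both cases $a\le1-r$. If $A>1/2$, this gives $a\le r$, so $\psi(a)=ra$ for either value of $A$.

If $k<1$, the player is the only atomic member. With $d=1-a$, she receives $1-rk=1-\sqrt{rd}$. The AM–GM inequality gives $\sqrt{rd}\le rd+1/4$ and $\sqrt{rd}\le d+r/4$. Since $r\le3/4$, her reward is at least $3/4-rd\ge ra$, and also at least $a-r/4\ge a-r(1-r)$. ∎

**Lemma 3.4 (Offers).** *If $0<b<1$ and $b\le A$, then $S=S_J(r)$ satisfies $g_S(b)\le\psi(b)$.*

*Proof.* By Lemma 3.1 and (3), $f_S\le r$ on $(a(J),1]$. Hence $g_S(b)\le rb$ whenever $a(J)+b\le1$. We may therefore assume $a(J)+b>1$, which implies $A>1/2$.

Suppose $k\ge1$. Then $a(J)\le1-r$, so $b>r$. We have $f_S\le r$ on $(1-r,1]$ and $f_S\le1$ elsewhere. Thus $g_S(b)\le r^2+(b-r)\le\psi(b)$.

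Suppose $k<1$, and let $a$ be the stake of the single atomic member. Integrating (3) gives
$$g_S(b)=\frac12\left(1-\frac{1-b}{k}\right)_+^2+\frac{(1-a)^2}{2k^2}\le\frac{b^2+r(1-a)}2.$$
Here $1-a\le\min(r,b)$. If $b\le r$, the right side is at most $rb$. If $b>r$, it is at most
$$\frac{b^2+r^2}2=rb+\frac{(b-r)^2}2\le rb+(1-r)(b-r)=b-r(1-r).\qquad∎$$

*Proof of Theorem 3.2.* If $W=1$, take the grand coalition. Assume $W\ge2$.

Start with the atomic players as singletons, and repeatedly merge two sets whose combined stake is at most $1/4$. This ends with some number $n'$ of groups, any two of which have combined stake above $1/4$. If $n'\ge2$, averaging over pairs gives
$$n'<8A\le 8M/11<3M/4.$$
So $n'\le W$ in all cases. Add empty groups to obtain exactly $W$ groups $J_1,\dots,J_W$.

We seek an admissible $r$ at which the continuous function $\kappa(r)=\sum_j k_{J_j}(r)$ equals $L$.

- At $r=3/4$, every player earns at least $3/4$ per unit of stake, by Lemma 3.3. Each pool therefore has stake at most $4/3$, and $\kappa(3/4)\le4W/3-A\le L$.
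- By (4), $\kappa(r)\ge(W-A)/r$. If $A\le1/2$, this tends to infinity as $r\to0$.
- If $A>1/2$, then $M>11/2$ and $W\ge4$, so $M<4(W+1)/3\le5W/3$. Hence $M+A\le12M/11<2W$, and $\kappa(1/2)\ge2W-2A>L$.

The intermediate value theorem supplies the required $r$. The pools $S_{J_j}(r)$ then partition the players and have the same rate, so no non-atomic player gains by moving. By Lemmas 3.3 and 3.4, no atomic player does either.

Finally, $3\,OPT\le3M<4W+4$. By integrality, $OPT/W\le4/3+1/W$. ∎

### 3.3 The Price of Stability in the atomic model

Now let $L=0$ and let $h\ge3$ be an integer. There are $n_b$ *large* players with arbitrary integer stakes in $[2,h-1]$. All other players are *unit* players, with stake $1$. Put $\ell=\lfloor4h/3\rfloor+1$.

**Theorem 3.5.** *If $M\ge(\ell-1)(n_b+\ell-2)$, there is an equilibrium with at least*
$$\left\lfloor \frac{M}{\lfloor 4h/3\rfloor}\right\rfloor\ \ge\ \left\lfloor\frac{3M}{4h}\right\rfloor$$
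*pools. Thus $PoS\le4/3+O(h/M)$. No constant smaller than $4/3$ works for all $h$.*

Consider a winning pool with one large player of stake $a$ and $m-1$ unit players. With $d=h-a$, the large player receives $1-d/m$ if $m\le h$, and $a/m$ if $m\ge h$. Each unit player receives
$$u_a(m)=\frac{\max(m,h)-a}{m(m-1)}.$$
Let $m_a$ be the least $m\ge d+1$ with $u_a(m+1)<1/\ell$, and let $T_a$ be the pool with $m_a$ members. Since $u_a(d+1)=1/(d+1)\ge1/\ell$, we have
$$u_a(m_a)\ge1/\ell>u_a(m_a+1).\tag{5}$$
The next lemma is proved in Appendix A.

**Lemma 3.6.** *For all integers $a,b\in[2,h-1]$, the large player of $T_b$ receives strictly more than $b/\ell$, and at least $g_{T_a}(b)$.*

*Proof of Theorem 3.5.* Give each large player of stake $a$ her own pool $T_a$. By (5) and Lemma 3.6, its members earn at least $1/\ell$ per unit of stake, and one earns strictly more. Its stake is therefore at most $\ell-1$.

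At least $M-n_b(\ell-1)\ge(\ell-1)(\ell-2)$ unit players remain. Form as many pools of $\ell-1$ unit players as possible, and add the at most $\ell-2$ leftover players to distinct such pools. This gives at least $\lfloor M/(\ell-1)\rfloor$ pools in total, all winning.

A winning pool of $t$ unit players offers $b/(t+1)$ to a player of integer stake $b$. Together with (5), this shows that each unit player earns at least $1/\ell$ and is offered at most $1/\ell$. Lemma 3.6 rules out deviations by large players.

For tightness, take $h=3j$, one large player of stake $2j$, and many unit players. Suppose an equilibrium has a pool consisting of $t\le4j-2$ unit players. Everyone in the large player's pool must earn at least $1/(t+1)$ per unit of stake. That pool thus has stake at most $4j-1$, and hence $m\le2j$ members. The large player receives $1-j/m\le1/2<2j/(t+1)$, a contradiction. So $PoS\ge(4j-1)/(3j)-o(1)$ as the number of unit players grows. ∎

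**Remark 3.7.** The May 2025 arXiv version of [8] derives a lower bound of $3/2$ from the instance with $h=4$, one player of stake $2$, and many unit players. That instance does not give this bound. The pool $(2,1,1,1)$ together with pools of five unit players is an equilibrium, and Theorem 3.5 gives $PoS\le5/4+o(1)$. The argument in [8] counts pools of size $l=6$, although its partitions also allow size $l-1$.

## 4 Games without a large ocean

One might hope that $4/3+o(1)$ holds for all large games. We disprove this, and then establish a constant bound for every game.

### 4.1 Lower bounds

**Theorem 4.1.** *Let $h=7$ and $L=0$. Take a player $X$ of stake $9/2$, a player $Y$ of stake $3/2$, and $n$ unit players. Then $PoS\ge11/7-O(1/n)$.*

*Proof.* Suppose an equilibrium has a pool consisting of $t\le10$ unit players. It offers at least $1/11$ to a unit player and $4/(t+1)\ge4/11$ to $X$. The number $j$ of unit players in the pool of $X$ is therefore at most $7$.

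**Case 1: $X$ and $Y$ share a pool.** Then $j\ge1$. If $j=1$, all three members are indispensable, and $X$ receives $1/3<4/11$.

If $j\ge2$, a unit player is pivotal when her predecessors are exactly $X$ and $Y$, or $X$ and two units, or $Y$ and five units, or six units. Her reward is
$$\frac{2+3(j-2)+6(j-5)_++(j-5)(j-6)_+}{j(j+1)(j+2)}.$$
For $j=2,\dots,7$, this equals $\frac1{12},\frac1{12},\frac1{15},\frac{11}{210},\frac5{84},\frac{31}{504}$. All these values are below $1/11$.

**Case 2: $X$ and $Y$ are in different pools.** Among unit players, $X$ acts as a player of stake $4$, and $Y$ acts as a unit player. We need $j\ge3$. If $j=3$, then $X$ receives $1/4$. If $j\in\{6,7\}$, her partners receive $1/14$ each. Hence $j\in\{4,5\}$.

On joining $X$, player $Y$ would be pivotal after $X$ and one or two units, and would receive $5/((j+1)(j+2))$. She currently receives $1/t'$, where $t'\ge7$ is the number of members of her pool. For $j=4$ she would gain by moving. For $j=5$ she stays only if $t'\le8$. But then a partner of $X$, who earns $1/10$, can earn at least $1/9$ by joining $Y$.

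Both cases are impossible. Every equilibrium therefore has at most $2+n/11$ pools, whereas $OPT\ge\lfloor n/7\rfloor$. ∎

The next construction also withstands an ocean of linear size.

**Theorem 4.2.** *There are games with arbitrarily large $OPT$, with $L\ge10^{-10}A$, and with $PoS>1.34$.*

*Proof.* Let $h=47$ and $\eta=1/47$, and let $\nu$ be a positive integer. The game has:

- $2\nu$ players of type $X$, each with stake $36-\eta$;
- $\nu$ players of type $Y$, each with stake $1+\eta$;
- $10^6\nu$ unit players;
- an ocean of mass $\nu/3000$.

Then $L\ge10^{-10}A$. Call the unit players and the players of type $Y$ *light*.

Call a pool *dry* if its ocean mass is less than $\eta$. All atomic stakes and the threshold are multiples of $\eta$, so the ocean does not affect the rewards or offers of a dry pool to atomic players. A set of light players wins exactly when it has at least $47$ members. One $X$ wins with $12$ or more light players, and never with $10$ or fewer. She wins with $11$ exactly when they include a $Y$.

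Call a dry pool without an $X$ *plain*. We claim that, in equilibrium, every plain pool has at least $63$ atomic members. Suppose one has at most $62$. Then every light player must earn at least $1/63$, and every $X$ at least $35/63=5/9$. Each pool thus contains at most $63$ atomic players and at most one $X$.

The pools that are not dry contain at most $63\cdot47\nu/3000<\nu$ atomic players. It follows that some dry pool contains a $Y$. It also follows that more than $\nu$ dry pools contain an $X$, so one of these contains no $Y$.

Consider any dry pool with one $X$ and $j$ light players. The bounds on rewards give $j\le28$. Let $w$ be the probability that $11$ randomly chosen light members include no $Y$. The light members together receive
$$Q=\frac{11+w}{j+1}\le\frac49,\tag{6}$$
so $j\ge24$. A given light member is preceded by $X$ and exactly $i$ light players with probability $(i+1)/(j(j+1))$. A member of type $Y$ therefore receives
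$$\frac{11+12w'}{j(j+1)},\tag{7}$$
where $w'$ is the probability that $11$ randomly chosen *other* light members include no $Y$. In this situation $w=w'(j-11)/j$.

In the dry pool with an $X$ and no $Y$, each unit player receives $12/(j(j+1))\ge1/63$, so $j\le27$. By (7), this pool offers $23/((j+1)(j+2))\ge23/812$ to a $Y$. Thus every $Y$ earns at least $23/812$.

Now take a dry pool containing a $Y$. It is not plain, since $1/47<23/812$. So it has one $X$ and $j\in[24,28]$ light members.

**Case 1: it contains exactly one $Y$.** Then $w'=1$ and $Q=(12j-11)/(j(j+1))$. For $j=24$ and $25$, this equals $277/600$ and $289/650$, contradicting (6). For $j\in\{26,27,28\}$, each unit player receives
$$\frac{12j-34}{(j-1)j(j+1)}\le\frac{278}{17550}<\frac1{63}.$$

**Case 2: it contains at least two.** Then $w'\le1-11/(j-1)\le16/27$. For $j\ge25$, the reward (7) is at most $163/5850<23/812$. For $j=24$, inequality (6) gives $w\le1/9$, so $w'<1/4$. The reward (7) is then below $14/600<23/812$.

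Both cases are impossible, which proves the claim. Every equilibrium consequently has at most
$$\frac{(10^6+1)\nu}{63}+2\nu+\frac{47\nu}{3000}<15876\,\nu$$
pools. The unit players alone can form $21276\,\nu$ winning pools, and $21276/15876>1.34$. ∎

### 4.2 An upper bound for all games

**Theorem 4.3.** *Every game has $PoS<4$. Moreover, $PoS\le2/\ln2+o(1)$ as $OPT\to\infty$, uniformly over all games.*

Scale so that $h=1$. A *$p$-sample* of a population contains a fraction $p$ of its ocean, and each atomic player independently with probability $p$. The second assertion uses the following lemma, proved in Appendix B.

**Lemma 4.4.** *Fix $0<p'<p<1$. If a population can form $K$ winning pools, then its $p$-sample can form at least $p'K$ winning pools with probability $1-o(1)$, uniformly as $K\to\infty$.*

*Proof of Theorem 4.3.* For $S=(J,k)$, let $F_S(t)=\Pr[Z_S(t)\ge1]$, and define the potential
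$$P(S)=\int_0^1F_S(t)\,\frac{dt}t=\sum_{I\subseteq J}\int_0^1\mathbf 1[a(I)+kt\ge1]\,p_I(t)\,\frac{dt}t.$$
It is finite, continuous in $k$, nondecreasing when players are added, and zero on losing pools. We need three further properties.

**(a) Marginal values.** Conditioning on whether $i$ has arrived gives $P(S)-P(S\setminus i)=\phi_i(S)$. For winning $S$, differentiate the sum above and compare with (1). The right derivative in $k$ is $r(S)$, also at $k=0$. For $k>0$, the left derivative is at most $r(S)$.

**(b) Pools of stake at least $2$ have $P(S)\ge\ln2$.** The variables $Z_S(1-t)$ and $a(J)+k-Z_S(t)$ have the same distribution. Hence $F_S(t)+F_S(1-t)\ge1$, and
$$P(S)\ge\int_0^{1/2}\frac{F_S(t)+F_S(1-t)}{1-t}\,dt\ge\ln2.$$

**(c) Sampling.** A $p$-sample $S_p$ satisfies $\mathbb E F_{S_p}(t)=F_S(pt)$. Thus
$$\mathbb E P(S_p)=P(S)-\int_p^1F_S(t)\,\frac{dt}t\ge P(S)-\ln(1/p).$$

Let $\Phi$ be the sum of $P$ over the pools of a partition. Losing pools can be eliminated by merging, without decreasing $\Phi$, and there are at most $M$ winning pools. By compactness, $\Phi$ has a maximizer over all finite partitions in which every pool wins. Choose such a maximizer $\Pi$ with the largest number $W$ of pools. By (a), a profitable deviation would allow us to increase $\Phi$, so $\Pi$ is an equilibrium.

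Split a pool $S\in\Pi$ into a $1/2$-sample and its complement. Maximality and (c) give
$$P(S)\le2\int_{1/2}^1F_S(t)\,\frac{dt}t\le2\ln2.$$
Suppose $P(S)=2\ln 2$. Then $F_S=1$ on $(1/2,1)$. This forces $k\ge2$, because at any time $t<1$ there is positive probability that no atomic player has arrived. Both halves are then always winning, and their expected total potential is $P(S)$. Some split gives a maximizer with more pools, a contradiction.

Hence $\Phi(\Pi)<2W\ln2$. On the other hand, merging optimal pools in pairs and using (b) gives $\Phi(\Pi)\ge\lfloor OPT/2\rfloor\ln2$. It follows that $OPT\le4W-1$.

For the second assertion, remove a $p$-sample of the whole population from $\Pi$. By (c), the expected loss of potential is at most $W\ln\frac1{1-p}$. Arrange the sample into as many winning pools as possible, and merge these in pairs. By (b) and Lemma 4.4, the expected gain is at least $(p'-o(1))\,OPT\,(\ln2)/2$. Maximality of $\Pi$ yields
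$$\frac{OPT}{W}\le\frac2{\ln2}\cdot\frac{\ln\frac1{1-p}}{p'}+o(1).$$
Let $p'\to p$ and then $p\to0$. ∎

## 5 Sybil resilience

As defined in [8], a Sybil strategy lets an atomic player divide her stake among distinct existing pools and collect the sum of the rewards. The equilibria of [8] resist these strategies, and the property extends to the whole range of stakes.

**Theorem 5.1.** *In the equilibrium constructed for Theorem 3.2, no atomic player gains from a Sybil strategy.*

*Proof.* Scale so that $h=1$. There is nothing to prove if $W=1$. Otherwise let $i$ belong to $S=S_J(r)$, with ocean mass $k$.

A portion $s\le a_i$ left in $S$ earns $sR_{J\setminus i}(k)$ if $k\ge1$, and $(s-1+k)_+/k$ if $k<1$. Both functions are convex and vanish at $0$, so the portion earns at most $(s/a_i)\phi_i(S)$.

A portion $s$ placed in another pool earns at most
$$\psi(s)\le(s/a_i)\psi(a_i)\le(s/a_i)\phi_i(S),$$
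by Lemma 3.4, the convexity of $\psi$, and Lemma 3.3. Summing over the portions gives at most $\phi_i(S)$. ∎

## 6 Conclusions

Our results on the Shapley scheme can be summarized as follows.

1. If $L\ge10A$, the tight asymptotic Price of Stability is $4/3$ for arbitrary stakes, and it is attained by Sybil-proof equilibria.
2. No ocean of size $o(A)$ suffices for this guarantee.
3. The tight constant is also $4/3$ for integer stakes with enough unit players.
4. The Price of Stability is below $4$ for every stake distribution.

### 6.1 Future work

We have not determined the exact constants for unrestricted games. The worst-case Price of Stability lies between $2$, by [8], and $4$. Its asymptotic counterpart lies between $11/7$ and $2/\ln2$. It also remains open how small a constant $c$ makes $L\ge cA$ sufficient for the bound $4/3$.

## A Missing proofs from Section 3

### A.1 Proof of Lemma 3.6

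Put $q=\ell-h=\lfloor h/3\rfloor+1\ge2$. Then $3q-3\le h\le3q-1$, so $\ell\le4q-1$ and $4h<3\ell$. Define
$$e=h-b,\qquad c=q+e,\qquad s=q-e,\qquad \gamma=\frac{h(h-1)}\ell,\qquad z=b-\gamma.$$
Let $\mu=m_b$, and write the reward of the large player in $T_b$ as $(b+\sigma)/\ell$.

For every large stake $a$, the definition of $m_a$ gives
$$m_a(m_a+1)>(h-a)\ell,\qquad\text{and}\qquad m_a\ge h\ \Longrightarrow\ h-a\ge\gamma.\tag{8}$$
The implication holds because $m_a\ge h$ requires $u_a(h)\ge1/\ell$.

**Step 1: the player's own reward.** If $\mu>h$, then $1/\ell\le u_b(\mu)<1/\mu$. Her reward is $b/\mu>b/\ell$, so $\sigma>0$.

If $\mu\le h$, we claim that
$$\sigma\ge\frac1{c-1}\qquad\text{and}\qquad\sigma>\frac{s^2-q}{2c-1}.\tag{9}$$
In this case $\sigma=c-x$, where $x=e\ell/\mu$. We know that
$$e\ell\le\mu(\mu+1)-1\qquad\text{and}\qquad e\ell\le e(4q-1)=c^2-s^2-e.$$
If $\mu\le c-1$, the first bound gives $x\le c-1/(c-1)$. If $\mu\ge c$, the second gives $\sigma\ge(s^2+e)/c\ge2/c\ge1/(c-1)$. Here $s^2+e\ge2$ because $e\ge1$, and $s=0$ implies $e=q$. This proves the first inequality in (9).

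Since $x-1<\mu$, we also have $x(x-1)<e\ell\le c(c-1)-(s^2-q)$. Hence $s^2-q<\sigma(c+x-1)<\sigma(2c-1)$, which is the second inequality.

In particular, $\sigma>0$ always. This is the first assertion of the lemma.

**Step 2: the offer of $T_a$.** Let $\Delta=\ell\,g_{T_a}(b)-b$. We must show $\Delta\le\sigma$, so assume $\Delta>0$. We claim that
$$z>1\qquad\text{and}\qquad\Delta\le\frac{z(z-1)}{2\gamma}.\tag{10}$$

Write $m=m_a$, $d=h-a$ and $D=m(m+1)$. For $0\le y\le h-1$, a newcomer to $T_a$ is preceded by stake $y$ with probability
$$\pi(y)=\frac{(m-y)_++(y-a+1)_+}{D}.$$
The two terms correspond to the large player arriving after her and before her. We have $g_{T_a}(b)=\sum_{y=e}^{h-1}\pi(y)$. For $y\ge a-1$, we have $\pi(y)\le u_a(m+1)<1/\ell$. So $\Delta>0$ implies that $j:=a-e=b-d$ is at least $2$.

If $m\ge h$, then (8) gives $z\ge j\ge2$. For $y<a-1$, we have $\pi(y)=\pi(a-1)+(a-1-y)/D$. Thus $\Delta\le\ell j(j-1)/(2D)$, and (10) follows from $D\ge\ell\gamma$.

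If $m\le h-1$, then
$$2g_{T_a}(b)=\left(1-\frac em\right)_+\left(1-\frac e{m+1}\right)+\frac{d(d+1)}D\le\frac{b(b-1)}{h(h-1)}+\frac{d+1}\ell,$$
where we used $d\ell<D$. Equivalently, $2(b+\Delta)\le b(b-1)/\gamma+d+1$. If $z\le1$, the right side is at most $b+d+1<2b$, a contradiction. So $z>1$. Moreover $d<D/\ell\le\gamma$, and hence
$$2(b+\Delta)\le\frac{b(b-1)}\gamma+\gamma+1=2b+\frac{z(z-1)}\gamma.$$
This proves (10).

**Step 3: comparison.** If $\mu>h$, then (8) gives $e\ge\gamma$. Since $\ell\le2h$, this implies $z\le h-2\gamma\le1$, contrary to (10). So $\mu\le h$, and (9) applies.

From $h-\gamma=h(q+1)/\ell<3(q+1)/4$ and $h\ge3q-3$, we obtain
$$z<s-\frac{q-3}4,\qquad \gamma\ge\frac{(3q-3)(3q-4)}{4q-3}\ge2q-3.\tag{11}$$

*Case 1: $q=2$.* Then $z>1$ and $e\ge1$ force $s=e=1$. Thus $c=3$, $z<5/4$ and $\gamma\ge1$. We get $\Delta<5/32<1/2\le\sigma$.

*Case 2: $q\ge3$ and $z\le2$.* By (11), $s>z>1$, so $s\ge2$. Hence $c-1=2q-s-1\le\gamma$, and $\Delta\le1/\gamma\le1/(c-1)\le\sigma$.

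*Case 3: $q\ge3$ and $z>2$.* Now $s>z$ and $s\ge3$, so $2c-1\le4q-7<2\gamma$. By (11), $q<4(s-z)+3$. Therefore
$$s^2-q-z(z-1)>(s-1)(s-3)-(z-2)(z-3)\ge0.$$
The last inequality holds by signs if $z\le3$, and by $s>z$ otherwise. The second bound in (9) now gives $\sigma>z(z-1)/(2\gamma)\ge\Delta$. ∎

## B Missing proofs from Section 4

### B.1 Proof of Lemma 4.4

Fix a partition into $K$ winning pools, and put $\delta=(p-p')/2$. We select some of these pools at random and rebuild them from the sample.

Call the $H=\lceil2K/\delta\rceil$ largest atomic players *heavy*, breaking ties in a fixed way. If there are fewer than $H$ atomic players, first add players of stake zero outside the pools. Let $\theta$ be the smallest heavy stake. Call all other stake, including the ocean, *fine*, and let $V$ be its total.

Discard each pool with more than $H/\sqrt K$ heavy players or more than $V/\sqrt K$ fine stake. At most $2\sqrt K$ pools are discarded. Select each remaining pool independently with probability $p-\delta$. The following statements hold together with probability $1-o(1)$.

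1. At least $(p'+\delta/2)K$ pools are selected.
2. For every $j\le H$, the selected pools contain at most $(p-\delta)j+K^{4/5}$ of the $j$ largest players. The sample contains at least $pj-K^{4/5}$ of them.
3. The selected pools have fine stake at most $(p-\delta/2)V$. The sample has fine stake at least
$$pV-K^{1/4}\sqrt{\theta V}\ \ge\ (p-\delta/2)V-\frac{\theta\sqrt K}{2\delta}.$$

Statement 2 follows from Hoeffding's inequality and a union bound. Each count is a sum of independent terms whose squared ranges total $O(K^{3/2})$, so each failure probability is $\exp(-\Omega(K^{1/10}))$. Statements 1 and 3 follow from Chebyshev's inequality, as the three variances are at most $K$, $V^2/\sqrt K$ and $\theta V$. The displayed inequality is AM–GM.

Assume these statements, and let $B=\lceil2K^{4/5}\rceil$. List the heavy players of the selected pools in decreasing order, and drop the pools containing any of the first $B$. For large $K$, at least $p'K$ pools survive. By statement 2, for $i>B$, the $i$-th player on the list can be replaced by the $(i-B)$-th largest heavy player of the sample, whose stake is at least as large.

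At least $\delta H-2K^{4/5}\ge2K-o(K)$ heavy players of the sample remain unused. Add $\lceil\sqrt K/(2\delta)\rceil$ of them to the sample's fine stake, counting each at stake $\theta$. By statement 3, this supply is at least the total fine stake of the surviving pools. Its indivisible pieces have size at most $\theta$.

We can therefore greedily give each surviving pool, whose fine stake was $v$, an amount between $v-\theta$ and $v$. For large $K$, at least $K$ heavy players are still unused, and we add one to each pool. Every rebuilt pool has at least its original stake, so it is winning. ∎
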